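\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cE{\mathcal{E}}
\newcommand\cO{\mathcal{O}}
\newcommand\rH{\mathrm{H}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fm{\mathfrak{m}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\ps[1]{[\![#1]\!]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}

\title{Inhomogeneous deformations of toric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

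\begin{document}

\begin{abstract}
We give a criterion for homogeneous deformations of a toric pair
$(X,\partial X)$, in different degrees, to be the coordinate axes of one
deformation over a smooth base. Here $X$ is an affine or projective toric
variety of any dimension, with no Gorenstein hypothesis, and the criterion
asks for a formal power series with prescribed mutations. For affine surfaces
the criterion is also necessary; this would be false with Laurent polynomials
in place of power series.
\end{abstract}

\maketitle

\section{Introduction}

A toric variety $X$ together with its toric boundary $\partial X$ is a very
degenerate log Calabi--Yau pair, and deforming it is a basic way of producing
other such pairs. Building on work of Altmann \cite{Alt95,Alt00} and Mavlyutov
\cite{Mav}, Petracci \cite{Pet} attached a deformation of $(X,\partial X)$ to
a Minkowski decomposition. His deformations are \emph{homogeneous}: all their
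parameters have the same degree with respect to the torus. However, a toric
pair can usually be deformed in many degrees, and deformations in different
degrees may obstruct each other.

In this article we remove the restriction to one degree. We give a criterion
under which any number of homogeneous deformations fit into a single
deformation over a power series ring, first for affine pairs
(Theorem~\ref{thm:affine_easy}) and then for projective ones
(Theorem~\ref{thm:projective_easy}). We also show that the criterion is exact
in dimension two (Theorem~\ref{thm:surfaces_easy}).

\subsection{Power series and deformations of affine toric pairs}

Let $X$ be the affine toric variety of a full dimensional cone
$\sigma\subseteq N_\RR$, and let $w\in M$. A lattice polytope
$Q\subseteq w^\perp$ which is a Minkowski summand of $\sigma\cap\{w=-1\}$
determines a homogeneous deformation of $(X,\partial X)$ in degree $w$.

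Deformations in one degree are well understood. After the work of Altmann,
Constantinescu and Filip \cite{ACF}, Filip \cite{Fil26} has constructed the
universal equivariant deformation of $X$ in all multiples of a primitive
degree, and has described its components. The work on several degrees which is
closest to ours concerns Gorenstein varieties. Corti, Filip and Petracci
\cite{CFP} proposed that in dimension three such deformations are governed by
Laurent polynomials and their mutations \cite{ACGK}. Filip \cite{Fil25} proved
that the mutations of a Laurent polynomial in two variables do give a
deformation of the corresponding Gorenstein $3$-fold pair. Filip and Zalar
\cite{FZ} combine two homogeneous deformations in their study of Gorenstein
terminal $4$-folds. The extension of the construction of \cite{Fil25} to
non-Gorenstein varieties is proposed in \cite[Remark~4.6]{Fil26}.

Beyond the Gorenstein case Laurent polynomials are not enough. The cone over
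the twisted cubic has two homogeneous deformations which combine, although no
Laurent polynomial accounts for both (Example~\ref{ex:cone}). We use power
series instead. Given a Laurent polynomial $h$ supported in $w^\perp$, we call
$f\in\CC\ps{\sigma\cap N}$ \emph{$(w,h)$-mutable} if, for each $l>0$, the part
of $f$ supported in $\{w=-l\}$ is divisible by $h^l$.

\begin{theorem}\label{thm:affine_easy}
Let $X$ be the affine toric variety of a full dimensional cone $\sigma$. For
$i=1,\dots,k$, let $w_i\in M$ and let $h_i$ be a Laurent polynomial with
Newton polytope $Q_i\subseteq w_i^\perp$. Assume that some power series
$f\in\CC\ps{\sigma\cap N}$ has a non-constant term on every ray of $\sigma$
and is $(w_i,h_i)$-mutable for every $i$. Then $(X,\partial X)$ has a formal
deformation over $\CC\ps{t_1,\dots,t_k}$, defined over $\ZZ$, whose
restriction to the $t_i$-axis is the homogeneous deformation given by $w_i$
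and $Q_i$. (Theorem~\ref{thm:affine} is the full statement.)
\end{theorem}

The main theorem of \cite{Pet} is the case $w_1=\dots=w_k$
(Lemmas~\ref{lem:one_degree} and~\ref{lem:petracci}). Once the $h_i$ are
fixed, finding $f$ is a linear problem. Lemma~\ref{lem:polytopes} gives a
sufficient condition which involves only the $w_i$ and the $Q_i$.

We construct the deformed coordinate ring by counting holomorphic discs in the
dual torus. The ideas of theta functions, of wall-crossing, and of deducing
convexity from a regular function on the mirror come from
\cite{GPS,GHK,GHKK,AG}, and our counts are modelled on the naive counts of
Keel and Yu \cite{KY}. We do not use the results of those papers, because our
$f$ is not a regular function on a log Calabi--Yau variety: it exists only in
a formal neighbourhood of a point. The new step is to count only those
\emph{branches} of the space of discs along which $f$ extends, and to prove
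that these alone satisfy a wall-crossing formula.

\subsection{Deformations of projective toric pairs}

As in \cite{Pet}, we pass from affine cones to projective varieties.

\begin{theorem}\label{thm:projective_easy}
Let $X$ be a projective toric variety with an ample torus-invariant
$\QQ$-divisor. Assume that the hypotheses of Theorem~\ref{thm:affine_easy}
hold for the affine cone over $X$, with degrees $w_i$ in the character lattice
of $X$. Then the corresponding homogeneous deformations of $(X,\partial X)$
are the coordinate axes of a flat projective family of pairs over
$\CC\ps{t_1,\dots,t_k}$. (Theorem~\ref{thm:projective} is the full statement.)
\end{theorem}

\subsection{The converse for surfaces}

Deformations of affine toric surfaces are known in detail
\cite{Chr,Ste,Ilt}; see also \cite{KS} for pairs. This allows us to test the
criterion.

\begin{theorem}\label{thm:surfaces_easy}
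Homogeneous deformations of an affine toric surface pair are the coordinate
axes of one formal deformation over a smooth base if and only if the
hypothesis of Theorem~\ref{thm:affine_easy} holds for some choice of the
$h_i$. (Theorem~\ref{thm:surfaces} is the full statement.)
\end{theorem}

We do not know whether the criterion is necessary in dimension at least three,
and we do not describe the components of the deformation space there.

\subsection{Outline of the article}

In \S\ref{sec:preliminaries} we define mutable power series and relate them to
homogeneous deformations. Affine pairs are treated in \S\ref{sec:affine},
projective pairs in \S\ref{sec:projective}, and surfaces in
\S\ref{sec:surfaces}.

\subsection{Notation and conventions}

We work over the complex numbers. The lattices $N$ and $M$ are dual,
$\sigma\subseteq N_\RR$ is a full dimensional strongly convex rational
polyhedral cone, and $X=\Spec\CC[\sigma^\vee\cap M]$. The ideal of
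$\partial X$ is spanned by the $\chi^u$ with $u\in\interior(\sigma^\vee)$. A
ray and its primitive generator are denoted by the same letter.

The dual torus is $T^\vee=\Spec\CC[N]$. The value of the character $n\in N$ at
$z\in T^\vee$ is $z^n$, and the value of the cocharacter $m\in M$ at
$c\in\CC^*$ is $c^m$. We set
\[
\Lambda_0=\CC\ps{\sigma\cap N},\qquad
\Lambda=\Lambda_0\otimes_{\CC[\sigma\cap N]}\CC[N],\qquad
A_\ell=\CC[t_1,\dots,t_k]/(t_1,\dots,t_k)^{\ell+1}.
\]
The \emph{Newton polyhedron} of a non-zero element of $\Lambda$ is the convex
hull of its support plus $\sigma$; it is additive under products. A
\emph{formal deformation} of $(X,\partial X)$ over $\CC\ps{t_1,\dots,t_k}$ is
a compatible system of flat deformations of the embedding
$\partial X\hookrightarrow X$ over the rings $A_\ell$.

\section{Preliminaries on mutations and homogeneous deformations}
\label{sec:preliminaries}

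\subsection{Mutable power series}

\begin{definition}
A \emph{mutation datum} is a pair $(w,h)$ with $w\in M$ and
$0\neq h\in\CC[w^\perp\cap N]$. For $f\in\Lambda_0$, let $f_l$ be the sum of
the terms of $f$ supported in $\{w=-l\}$. We say that $f$ is
\emph{$(w,h)$-mutable} if $f_l\in h^l\Lambda$ for all $l>0$. We say that $f$
is \emph{full} if its support contains a non-zero point of each ray of
$\sigma$. Finitely many mutation data are \emph{compatible} if some full
series is mutable with respect to all of them.
\end{definition}

For $g\in\CC[w^\perp\cap N]$ and positive integers $p,m$, the definition gives
\begin{equation}\label{eq:weaker}
f\text{ is $(w,h)$-mutable and } g^{pm}\mid h
\quad\Longrightarrow\quad f\text{ is $(pw,g^m)$-mutable.}
\end{equation}

\begin{lemma}\label{lem:polytopes}
Let $(w_i,h_i)$, $1\le i\le k$, be mutation data with Newton polytopes $Q_i$.
Assume that for each ray $\rho$ of $\sigma$ there are $a_i\in\QQ_{\ge0}$ and
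vertices $v_i\in Q_i$ such that the polytope $P_\rho=\rho+\sum_i a_i(Q_i-v_i)$
lies in $\sigma$ and $w_i\ge-a_i$ on $P_\rho$ for all $i$. Then the data are
compatible.
\end{lemma}

\begin{proof}
Let $m$ be a common denominator of the $a_i$. The Laurent polynomial
$z^{m\rho}\prod_i(z^{-v_i}h_i)^{ma_i}$ has Newton polytope $mP_\rho$. Each of
its $w_i$-homogeneous parts is divisible by $h_i^{ma_i}$ and has degree at
least $-ma_i$, so it is $(w_i,h_i)$-mutable. The face of $mP_\rho$ lying on
$\rho$ has a non-zero vertex. A general linear combination of these
polynomials, as $\rho$ varies, is therefore full.
\end{proof}

\subsection{Homogeneous deformations}

\begin{definition}\label{def:homogeneous}
Let $w\in M$, let $Q_1,\dots,Q_k\subseteq w^\perp$ be lattice polytopes, and
put $Q=\sum_i Q_i$. We call $(w;Q_1,\dots,Q_k)$ a \emph{Minkowski datum} if
for each ray $\rho$ with $\pair w\rho<0$ there is $v\in Q$ such that
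$\rho+|\pair w\rho|(Q-v)\subseteq\sigma$. Its \emph{homogeneous deformation}
has as coordinate ring over $A_\ell$ the span in $A_\ell[M]$ of the elements
\[
\vartheta_u=\chi^u\prod_{i=1}^k(1+t_i\chi^w)^{-\min_{Q_i}u},
\qquad u\in\sigma^\vee\cap M,
\]
and the ideal of the boundary is spanned by those with
$u\in\interior(\sigma^\vee)$.
\end{definition}

The condition says that $Q$ is a Minkowski summand of $\sigma\cap\{w=-1\}$
when this slice is non-empty; it forces $v$ to be a vertex. That the two spans
are a subalgebra and an ideal will be reproved in Theorem~\ref{thm:affine}.

\begin{lemma}\label{lem:one_degree}
Let $h_1,\dots,h_k\in\CC[w^\perp\cap N]$ be non-zero and pairwise coprime,
with Newton polytopes $Q_i$. The data $(w,h_i)$ are compatible if and only if
$(w;Q_1,\dots,Q_k)$ is a Minkowski datum.
\end{lemma}

\begin{proof}
For a Minkowski datum, apply Lemma~\ref{lem:polytopes} with
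$a_i=\max\{0,-\pair w\rho\}$. Conversely, let $f$ be full and mutable for all
the data. Let $n\in\supp f$ lie on a ray, with $l=-\pair wn>0$. Since
$\Lambda$ is flat over $\CC[N]$, coprimality gives
$f_l=(h_1\cdots h_k)^lf'$ with $f'\in\Lambda$. If $\Delta'$ is the Newton
polyhedron of $f'$, then $n\in lQ+\Delta'\subseteq\sigma$. Writing $n=lv+n'$
with $v\in Q$ and $n'\in\Delta'$, we get $n+l(Q-v)\subseteq\sigma$.
\end{proof}

General Laurent polynomials with given Newton polytopes are pairwise coprime,
so every Minkowski datum comes from compatible data.

We now compare Definition~\ref{def:homogeneous} with \cite[Theorem~4.1]{Pet}.
The input of that theorem is $w\in M$ together with a decomposition
$P=P_0+\dots+P_k$ of a rational polyhedron $P\subseteq\sigma\setminus\{0\}$.
One assumes that $P_1,\dots,P_k$ are lattice polyhedra, that $w\ge-1$ on $P$,
and that $P$ meets each ray on which $w$ is negative. The output is a formal
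deformation of $(X,\partial X)$ inside the toric variety of the cone
$\tilde\sigma\subseteq N_\RR\oplus\RR^k$ generated by $\sigma$,
$P_0-\sum_i e_i$ and the $P_i+e_i$. On the big torus it has equations
$\chi^{e_i^*}=1+t_i\chi^{\tilde w}$, where
$\tilde w=w-\sum_i(\min_{P_i}w)e_i^*$. Its boundary is cut out by the reduced
union of the toric divisors whose rays satisfy $e_i^*\le0$ for all $i$.

\begin{lemma}\label{lem:petracci}
This is the homogeneous deformation of a Minkowski datum.
\end{lemma}

\begin{proof}
Translating the $P_i$ by lattice vectors with sum zero does not change the
family. So we assume $\min_{P_i}w=0$ for $i\ge1$, and then $\tilde w=w$. Let
$Q_i$ be the convex hull of the vertices of $P_i$ in $w^\perp$. Let $\rho$ be
a ray with $\pair w\rho<0$, and let $v=v_0+\dots+v_k$ be a vertex of $P$ on
$\rho$, with $v_i$ a vertex of $P_i$. Then $v_i\in Q_i$ for $i\ge1$: otherwise
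replacing $v_i$ by a point of $Q_i$ gives a point of $P$ with $w<-1$. Since
$v+\sum_{i\ge1}(Q_i-v_i)\subseteq\sigma$ and $-1\le\pair wv<0$, the tuple
$(w;Q_1,\dots,Q_k)$ is a Minkowski datum.

By flatness, restriction to the big torus embeds the coordinate ring over
$A_\ell$ into $A_\ell[M]$. For $u\in\sigma^\vee\cap M$ the character
$u-\sum_i(\min_{P_i}u)e_i^*$ lies in $\tilde\sigma^\vee$. It vanishes on the
boundary if $u\in\interior(\sigma^\vee)$, because then $\min_Pu>0$. It
restricts to
\[
\vartheta'_u=\vartheta_u\prod_i(1+t_i\chi^w)^{\delta_i},\qquad
\delta_i=\min_{Q_i}u-\min_{P_i}u\ge0.
\]
By flatness again, the $\vartheta'_u$ give bases of the ring and of the ideal.
Now $\vartheta'_u$ is a combination of the $\chi^{jw}\vartheta_u$ with
$0\le j\le\delta=\sum_i\delta_i$. For each vertex $v$ as above,
\[
\pair{u+jw}{v}\ge\pair uv-\delta\ge\min_Pu.
\]
Hence $u+jw\in\sigma^\vee$, and $u+jw$ is interior if $u$ is. As
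$\chi^{jw}\vartheta_u=\vartheta_{u+jw}$, the two pairs of spans coincide.
\end{proof}

\section{Deformations of affine toric pairs}\label{sec:affine}

For $\beta\in\NN^k$ we write $w(\beta)=\sum_i\beta_iw_i$.

\begin{theorem}\label{thm:affine}
Let $(w_1,h_1),\dots,(w_k,h_k)$ be compatible mutation data, and let $Q_i$ be
the Newton polytope of $h_i$. There exist series
\[
\theta_u=\chi^u+\sum_{\beta\ne0}c_{u,\beta}\,t^\beta\chi^{u+w(\beta)},
\qquad u\in\sigma^\vee\cap M,\quad c_{u,\beta}\in\NN,
\]
with the following properties.

\smallskip
{\rm(A)} For every $\ell$, the $\theta_u$ span a subalgebra of $A_\ell[M]$
with integer structure constants, and those with $u\in\interior(\sigma^\vee)$
span an ideal in it. They define a torus-equivariant formal deformation of
$(X,\partial X)$ over $\CC\ps{t_1,\dots,t_k}$, with $\deg t_i=-w_i$.

\smallskip
{\rm(B)} Let $I\subseteq\{1,\dots,k\}$ be such that the $w_i$, $i\in I$, are
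all equal to some $w$ and the $h_i$, $i\in I$, are pairwise coprime; for
instance, $I$ may have one element. Then the restriction to
$\{t_j=0\mid j\notin I\}$ is the homogeneous deformation of
$(w;(Q_i)_{i\in I})$.

\smallskip
{\rm(C)} If some $n\in\sigma$ satisfies $\pair{w_i}{n}<0$ for all $i$, then
the deformation is the completion of a flat family of pairs of finite type
over $\ZZ[t_1,\dots,t_k]$.
\end{theorem}

\begin{example}\label{ex:cone}
Let $m\ge3$ and let $\sigma$ be generated by $(1,0)$ and $(-1,m)$, so that $X$
is the cone over the rational normal curve of degree $m$. Put $r_j=(j,1)\in M$
and consider the mutation data
\[
\bigl(-r_1,\ 1+z^{(-1,1)}\bigr),\qquad\bigl(-r_{m-1},\ 1+z^{(-1,m-1)}\bigr).
\]
They are compatible by Lemma~\ref{lem:surface_series}, applied with
$b=(1,2,\dots,2,1)$. So the two homogeneous deformations combine.

On the other hand, no non-constant Laurent polynomial $f$ supported in
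$\sigma$ is mutable for both data, even if we change the coefficients of the
two binomials. Indeed, let $l,l'>0$ be the maxima of $r_1$ and $r_{m-1}$ on
$\supp f$. By mutability, $\supp f\cap\{r_1=l\}$ contains two points at
lattice distance at least $l$. The values of $r_{m-1}$ at these points are
positive and differ by at least $(m-2)l$. Hence $l'>l$, and by symmetry
$l>l'$, which is absurd.

The same happens in every higher dimension, for the product of $X$ with an
affine space: add to the series one monomial on each new ray, and note that a
mutable Laurent polynomial restricts to one on the face $\sigma$.
\end{example}

The proof of Theorem~\ref{thm:affine} occupies the remainder of the section.

\subsection{Reductions}

It is enough to treat the case where every $h_i$ is irreducible, provided that
we prove (B) in the following form.

\smallskip
(B$'$) \emph{If the $w_i$, $i\in I$, are positive integer multiples of one
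vector, then setting $t_j=0$ for $j\notin I$ turns $\theta_u$ into
\[
\chi^u\prod_g\Bigl(1+\sum_{i\in I,\ h_i\sim g}t_i\chi^{w_i}\Bigr)
^{\pair u{n_g}-\min_{Q_g}u}.
\]
Here $g$ runs over the $h_i$, $i\in I$, up to units, and $n_g$ is a vertex of
the Newton polytope $Q_g$ of $g$ which does not depend on $u$.}
\smallskip

Indeed, in general we replace $(w_i,h_i)$ by the data $(jw_i,g)$, where
$g\in\CC[w_i^\perp\cap N]$ is an irreducible factor of $h_i$ of multiplicity
$m$, and $1\le j\le m$. The new data are compatible by \eqref{eq:weaker}. We
then substitute $\binom mjt_i^j$ for the parameter of $(jw_i,g)$. In the
situation of (B), the formula in (B$'$) becomes
$\vartheta_u\prod_i(1+t_i\chi^w)^{\pair u{n_i}}$ for some $n_i\in w^\perp$.
This is the image of $\vartheta_u$ under an automorphism of $A_\ell[M]$, which
proves (B).

From now on the $h_i$ are irreducible. We fix a full series $f=\sum a_nz^n$
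which is mutable for all the data, and we remove its constant term. Let
$\Delta$ be its Newton polyhedron and let $\psi(u)=\min_\Delta u$ for
$u\in\sigma^\vee\cap M$. Then $\psi(u)\ge0$, with strict inequality for
$u\in\interior(\sigma^\vee)$. Each ray $\rho$ contains a vertex $n_\rho\ne0$
of $\Delta$.

\subsection{Spaces of discs}

A \emph{coloured set} is a finite set $J$ with a map to $\{1,\dots,k\}$. For
$a\in J$ we write $(w_a,h_a)$ for the datum of its colour, and we put
$w(J)=\sum_{a\in J}w_a$. Coloured sets are classified by vectors
$\beta\in\NN^k$.

For $q\in\CC^J$ let $\Pi_q=\prod_a(s-q_a)$. Let $S_J$ be the smooth affine
variety of pairs $(q,\gamma)$ with $q\in\CC^J$ and
$\gamma\in T^\vee(\CC[s]/\Pi_q)$. A holomorphic map to $T^\vee$ defined near
the $q_a$ determines such a $\gamma$. Given $u\in\sigma^\vee\cap M$ and
$z\in T^\vee$, we think of these data as the disc
\begin{equation}\label{eq:disc}
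Z(s)=z\,\gamma(s)\,s^u\prod_{a\in J}(s-q_a)^{w_a}.
\end{equation}
Let $B_{u,J}\subseteq T^\vee\times S_J$ be the locus where the $q_a$ are
distinct and non-zero and
\begin{equation}\label{eq:incidence}
h_a\Bigl(z\,\gamma(q_a)\,q_a^u\prod_{b\ne a}(q_a-q_b)^{w_b}\Bigr)=0
\qquad\text{for all }a\in J.
\end{equation}
Since $h_a$ is supported in $w_a^\perp$, this says that $h_a(Z(s))$ vanishes
at $q_a$. For distinct $q_a$ the values $\gamma(q_a)$ are independent
coordinates, so $B_{u,J}$ is irreducible of codimension $|J|$. For a toric
variety $Y$ with torus $T^\vee$, let $B^Y_{u,J}$ be the closure of $B_{u,J}$
in $Y\times S_J$. When $u=0$ this closure is unchanged if we allow $q_a=0$, so
it is invariant under translations of $s$.

Let $X^\vee=\Spec\CC[\sigma\cap N]$, with fixed point $o$, and let $V_{u,J}$
be the normalisation of $B^{X^\vee}_{u,J}$.

These spaces factorise as follows. Take a partition
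$J=J_0\sqcup\dots\sqcup J_r$, where $J_0$ may be empty. Let $U\subseteq S_J$
be the open set where points in different parts are distinct and $q_a\ne0$ for
$a\notin J_0$. Put $u_0=u$ and $u_j=0$ for $j\ge1$. By the Chinese remainder
theorem there is an open embedding
\begin{equation}\label{eq:splitting}
U\hookrightarrow S_{J_0}\times\dots\times S_{J_r},\qquad
\gamma_j=\gamma\,s^{u-u_j}\prod_{b\notin J_j}(s-q_b)^{w_b}.
\end{equation}
It leaves $Z(s)$ unchanged, so over $U$ it identifies $B_{u,J}$ with the fibre
product over $T^\vee$ of the $B_{u_j,J_j}$. In particular, points of
$B^Y_{u,J}$ over $U$ map to points of $B^Y_{u_j,J_j}$, and there are dominant
morphisms $V_{u,J}|_U\to V_{u_j,J_j}$. The equations \eqref{eq:incidence}
involve $z$ and $\gamma$ only through $z\gamma$. Therefore, over
$T^\vee\times U$, the variety $V_{u,J}$ is also the fibre product over
$T^\vee$ of the $V_{u_j,J_j}$.

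\subsection{Walls}

\begin{lemma}\label{lem:bounded}
For each coloured set $J\ne\emptyset$ there is a finite set
$\cE_J\subseteq w(J)^\perp\cap N$ of primitive vectors with the following
property. Consider a sequence of solutions of
\[
h_a\Bigl(z\,\gamma_a\prod_{b\ne a}(q_a-q_b)^{w_b}\Bigr)=0,\qquad a\in J,
\]
in which the $q_a$ are distinct and the $\gamma_a$ stay in a compact subset of
$T^\vee$. Then, for some $d\in\cE_J$, $|z^d|$ is bounded away from $0$ and
$\infty$ along a subsequence.
\end{lemma}

\begin{proof}
If $J=\{a\}$, the two largest terms of $h_a(z\gamma_a)$ have bounded ratio. So
we can take the directions of the differences of exponents of $h_a$.

Let $|J|>1$. Put $\delta=\max|q_a-q_b|$, fix $a_0\in J$, and set
$q'_a=(q_a-q_{a_0})/\delta$ and $z'=z\delta^{w(J)}$. Then $(z',q')$ satisfies
the same equations. Pass to a subsequence along which the $q'_a$ converge.
Their limits divide $J$ into at least two parts $J_j$. For $a\in J_j$, the
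factors with $b\notin J_j$ can be absorbed into $\gamma_a$. By induction we
may assume that, for each $j$, $|(z')^{d_j}|$ is bounded away from $0$ and
$\infty$ for some $d_j\in\cE_{J_j}$.

If some $d_j$ is orthogonal to $w(J)$, take $d=d_j$. Otherwise the $d_j$ are
not all parallel, since $w(J)=\sum_jw(J_j)$ and $w(J_j)\perp d_j$. If $d_1$
and $d_2$ are not parallel, take $d$ along
$\pair{w(J)}{d_1}d_2-\pair{w(J)}{d_2}d_1$. In both cases $z^d=(z')^d$ has the
required bounds, and only finitely many $d$ arise.
\end{proof}

Fix $\ell$; until the end of the proof all coloured sets have at most $\ell$
elements. Let $\cE$ be a finite set of primitive vectors containing all the
$\cE_J$ and the edge directions of $\Delta$ and of the $Q_i$. The hyperplanes
$d^\perp$, $d\in\cE$, subdivide $\sigma^\vee$ into a fan, whose maximal cones
we call \emph{chambers}. Let $Y\to X^\vee$ be the corresponding proper toric
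morphism.

A chamber $\fc$ gives a fixed point $y_\fc\in Y$. Two chambers $\fc_+,\fc_-$
with a common facet in $d^\perp$, where $d>0$ on the interior of $\fc_+$, give
a curve $C\simeq\PP^1$ in $Y$. It has the coordinate $\eta=z^d$, which is $0$
at $y_{\fc_+}$ and $\infty$ at $y_{\fc_-}$. These points and curves lie over
$o$.

\begin{lemma}\label{lem:walls}
For each such curve $C$ there is a finite set $\Xi\subset\CC^*$ for which the
following holds. Let $J\ne\emptyset$ and let $(y,q,\gamma)\in B^Y_{0,J}$, with
all the $q_a$ equal to some $c$. Then $y$ is not a fixed point. If $y\in C$,
then $w(J)\perp d$ and $\eta(y)\gamma(c)^d\in\Xi$.
\end{lemma}

\begin{proof}
For $d'\in\cE$, the character $z^{d'}$ tends to $0$ or $\infty$ at every fixed
point. It also does so at every point of $C$, unless $d'=\pm d$. So
Lemma~\ref{lem:bounded} gives all the assertions but the last.

For the last one we may assume $c=0$. Rescaling $s$ shows that $B^Y_{0,J}$ is
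invariant under
$(y,q,\gamma(s))\mapsto(\epsilon^{w(J)}y,\ q/\epsilon,\ \gamma(\epsilon s))$,
and $\epsilon^{w(J)}$ acts trivially on $C$. Letting $\epsilon\to0$ we get
$(y,0,\gamma(0))\in B^Y_{0,J}$, hence $(\gamma(0)y,0,1)\in B^Y_{0,J}$. The set
of $y'\in C$ with $(y',0,1)\in B^Y_{0,J}$ is Zariski closed and omits the
fixed points, so it is finite. Let $\Xi$ consist of the coordinates of these
points, for all $J$.
\end{proof}

\subsection{Good branches}

Let $(\cO,\fm)$ be a complete local noetherian $\CC$-algebra with residue
field $\CC$. Let $(z,q,\gamma)$ be an $\cO$-point of $X^\vee\times S_J$ whose
closed point lies over $o$. Let $\cO[s]^\wedge$ be the $\Pi_q$-adic completion
of $\cO[s]$; it is the product of the rings $\cO\ps{s-c}$, where $c$ runs over
the residues of the $q_a$. Lift $\gamma$ to
$\tilde\gamma\in T^\vee(\cO[s]^\wedge)$ and consider
\begin{equation}\label{eq:fZ}
s^{-\psi(u)}f(Z(s))=\sum_na_n\,z^n\,\tilde\gamma^n\,s^{\pair un-\psi(u)}
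\prod_{a\in J}(s-q_a)^{\pair{w_a}n}.
\end{equation}
Each term has a polar part in $\cO[s]^\wedge[\Pi_q^{-1}]/\cO[s]^\wedge$, which
is a free $\cO$-module with basis $s^j\Pi_q^{-l}$, for $0\le j<|J|$ and
$l\ge1$. Since $z^n\to0$, the sum of the polar parts converges in the
$\fm$-adic completion of this module. We call the $\cO$-point \emph{regular}
if this sum is zero for every lift $\tilde\gamma$. We need two facts.

\begin{enumerate}
\item[(R1)] Regularity is equivalent to the vanishing of a set of elements of
$\cO(S_J)\ps{\sigma\cap N}$ which does not depend on $\cO$. Indeed, represent
the components of $\gamma$ by polynomials of degree less than $|J|$. The
components of a lift are obtained by adding series $\sum r_{jl}s^j\Pi_q^l$
with $l\ge1$. The coefficients of the polar part of each term of \eqref{eq:fZ}
are $z^n$ times polynomials in the $r_{jl}$ over $\cO(S_J)$. Modulo each power
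of $\fm$ the sum is finite, so it vanishes for all lifts if and only if the
coefficient of each monomial in the $r_{jl}$ vanishes.
\item[(R2)] An $\cO$-point over $U$ is regular if and only if its images under
\eqref{eq:splitting} are regular, with respect to $u_0,\dots,u_r$. Indeed,
$\cO[s]^\wedge$, the lifts and the polar parts all split according to the
partition, and $s$ is a unit in the factors with $j\ge1$.
\end{enumerate}

A closed point $v\in V_{u,J}$ over $o$ is \emph{good} if the tautological
point with values in the completed local ring $\hat\cO_v$ is regular. Note
that $\hat\cO_v$ is a domain, because $V_{u,J}$ is a normal variety.

\begin{lemma}\label{lem:good}
{\rm(i)} The good points form a union of connected components of the fibre of
$V_{u,J}$ over $o$.

{\rm(ii)} A point over $U$ is good if and only if its images in all the
$V_{u_j,J_j}$ are good.

{\rm(iii)} If the $w_a$, $a\in J$, are positive integer multiples of one
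vector, then every point over $o$ is good.
\end{lemma}

\begin{proof}
(i) Complete an affine open subset of $V_{u,J}$ along the fibre. By
excellence, the resulting ring is normal. So it is a product of domains, one
for each connected component of the fibre in this open subset. Each factor
injects into $\hat\cO_v$ for every closed point $v$ of its component. Now
apply (R1).

(ii) Let $v_j$ be the image of $v$. By (R1) and (R2), it suffices to see that
$\hat\cO_{v_j}\to\hat\cO_v$ is injective. Otherwise its image is a domain of
dimension less than $e=\dim V_{u_j,J_j}$. Then every $e$-form near $v_j$ pulls
back to a torsion form near $v$. In characteristic zero this contradicts the
dominance of $V_{u,J}|_U\to V_{u_j,J_j}$.

(iii) Write $w_a=p_aw$, and decompose $f=\sum_lf_l$ with respect to $w$. In
each factor $\hat\cO_v\ps{s-c}$, the contribution of $f_l$ to \eqref{eq:fZ} is
\[
E_l\prod_a(s-q_a)^{-p_al},\qquad
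E_l=s^{-\psi(u)}f_l(z\tilde\gamma s^u)\in\hat\cO_v\ps{s-c}.
\]
It has no pole if $l\le0$. If $l>0$, mutability gives an identity
$z^nf_l=(z^{n'}h_a)^{p_al}f'$, where $z^n$, $z^{n'}h_a$ and $f'$ lie in
$\Lambda_0$. As $u\in\sigma^\vee$, we may substitute $z\tilde\gamma s^u$ in
it. In the present case \eqref{eq:incidence} reads
$h_a(z\gamma(q_a)q_a^u)=0$, so $z^{n'}h_a$ becomes a multiple of $s-q_a$. For
$q_a\equiv c$, the elements $s-q_a$ are pairwise non-associate primes of the
domain $\hat\cO_v\ps{s-c}$. They divide neither $s$ nor the image of $z^n$,
because $q_a$ and $z^n$ are non-zero in $\hat\cO_v$. Hence
$\prod_a(s-q_a)^{p_al}$ divides $E_l$.
\end{proof}

We now use the Euclidean topology. By (i) we can choose disjoint open
neighbourhoods $V^+$ and $V^-$ in $V_{u,J}$ of the good points and of the
other points over $o$. Since normalisation is finite, they cover the preimage
of a neighbourhood of $\{o\}\times S_J$ in $X^\vee\times S_J$. In this
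neighbourhood the image of $V^+$ is a closed analytic set, whose germ along
$\{o\}\times S_J$ is independent of the choices.

Let $G_{u,J}$ be the part of this set lying over $T^\vee$, with its reduced
structure, and let $G_{u,J}(z)\subseteq S_J$ be its slice at $z$. The set
$G_{u,J}$ is a union of local components of $B^{T^\vee}_{u,J}$. So it is
locally trivial over $T^\vee$, and its slices have pure codimension $|J|$. By
(ii) and the fibre product description of $V_{u,J}$, the embedding
\eqref{eq:splitting} gives
\begin{equation}\label{eq:product}
G_{u,J}(z)=G_{u_0,J_0}(z)\times\dots\times G_{u_r,J_r}(z)
\end{equation}
near any given compact subset of $U$, for $z$ close enough to $o$.

\subsection{Counting discs}

Let $y\in Y$ lie over $o$, let $W\subseteq\CC^J$ be a polydisc, and let
$\alpha$ be a holomorphic section of $S_J\to\CC^J$ near $\overline W$. We say
that $q\in\overline W$ is a \emph{limit point} if
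$(y,\alpha(q))\in B^Y_{u,J}$. Suppose that there is no limit point on
$\partial W$. For $z\in T^\vee$ near $y$, the set $\alpha(\partial W)$ misses
$G_{u,J}(z)$. So the intersection number of $\alpha|_W$ with $G_{u,J}(z)$ is
defined, and it lies in $\NN$. It does not depend on $z$: since $Y$ is normal,
$y$ has a basis of neighbourhoods which meet $T^\vee$ in connected sets. We
call it the \emph{count} in $W$.

By the homotopy invariance of intersection numbers, the count is constant when
$y$, $\alpha$ and $W$ vary continuously with no limit point on $\partial W$.
If there are finitely many limit points, it is the sum of the \emph{local
counts}, i.e.\ of the counts in small polydiscs around them. A holomorphic map
$\gamma$ to $T^\vee$ defines a section $q\mapsto(q,\gamma\bmod\Pi_q)$, and we
then speak of the count for $\gamma$.

Given a limit point $q$, we put in $J_0$ the indices $a$ with $q_a=0$, and we
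group the others into sets $J_1,\dots,J_r$ according to the value $c_j$ of
$q_a$. We call $J_1,\dots,J_r$ the \emph{clusters} of $q$. By
\eqref{eq:splitting}, Lemma~\ref{lem:walls} applies to each cluster.

In particular, at a fixed point $y_\fc$ the only possible limit point is
$q=0$. Let $\mu_\fc(u,J)$ be the local count there for $\gamma=1$. Thus
$\mu_\fc(u,\emptyset)=1$. We define
\[
\theta_{u,\fc}=\sum_{|\beta|\le\ell}\frac{\mu_\fc(u,\beta)}{\beta!}\,
t^\beta\chi^{u+w(\beta)}\in A_\ell[M].
\]
The coefficients are integers. To see this, replace $\gamma=1$ by $e^p$, where
$p\in(M\otimes\CC)[s]$ is small, general, and of degree less than $|J|$. The
map $(p,q)\mapsto(q,e^p\bmod\Pi_q)$ is a submersion. By Sard's theorem the
intersections become transverse and have distinct $q_a$, so the $\beta!$
colour-preserving permutations act freely on them.

\begin{lemma}\label{lem:crossing}
Let $\fc_+,\fc_-$ be chambers with a common facet. There is an
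$A_\ell$-algebra automorphism $\phi$ of $A_\ell[M]$, congruent to the identity
modulo $(t_1,\dots,t_k)$, such that $\phi(\theta_{u,\fc_+})=\theta_{u,\fc_-}$
for all $u\in\sigma^\vee\cap M$.
\end{lemma}

\begin{proof}
Let $C$, $d$, $\eta$ and $\Xi$ be as above, write $\mu_\pm=\mu_{\fc_\pm}$, and
let $C^\circ=C\setminus\{0,\infty\}$.

\emph{Step 1: the counts at the origin.} Put $\kappa=\pair{u+w(J)}d$. Let
$y\in C^\circ$, and let $\gamma$ satisfy $\gamma^d=1$. By
Lemma~\ref{lem:walls}, each cluster of a limit point has $w(J_j)\perp d$.
Hence $\pair{u+w(J_0)}d=\kappa$ and $\gamma_j(c_j)^d=c_j^\kappa$, and the same
lemma gives
\begin{equation}\label{eq:clusters}
\eta(y)\,c_j^\kappa\in\Xi\qquad\text{for }j=1,\dots,r.
\end{equation}
So there are no limit points near $q=0$ other than $0$ itself, provided that
$\eta(y)\notin\Xi$ when $\kappa=0$. Let $\mu_0(u,J)$ be the local count at
$0$. It is independent of $y$ and $\gamma$, since these range over a connected
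set. If $\kappa\ge0$, the solutions of \eqref{eq:clusters} stay away from $0$
as $\eta\to0$, so $\mu_0(u,J)=\mu_+(u,J)$. In the same way
$\mu_0(u,J)=\mu_-(u,J)$ if $\kappa\le0$.

\emph{Step 2: the counts at a cluster.} Now take $u=0$ and $\zeta\in\Xi$. Let
$y\in C^\circ$, and let $\gamma$ be such that $\eta(y)\gamma(s)^d-\zeta$ has a
simple zero at a point $c$. By Lemma~\ref{lem:walls}, no point near
$(c,\dots,c)$ other than itself is a limit point. Let $\lambda(J,\zeta)$ be
the local count there.

This number does not depend on $(y,c,\gamma)$. Indeed, write
$\gamma=\gamma(c)e^{p(s-c)}$ with $p(0)=0$. Then $c$ and $\gamma(c)$ are
arbitrary, $y$ is determined by them, and the only condition on $p$ is
$\pair{p'(0)}d\ne0$. So any two choices are joined by a path. We have
$\lambda(\emptyset,\zeta)=1$, and $\lambda(J,\zeta)=0$ unless $w(J)\perp d$.
Set
\[
F=\prod_{\zeta\in\Xi}\ \sum_{|\beta|\le\ell}
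\frac{\lambda(\beta,\zeta)}{\beta!}\,t^\beta\chi^{w(\beta)},
\qquad\phi(\chi^m)=\chi^mF^{\pair md}.
\]
Since $F\equiv1$ modulo $(t_1,\dots,t_k)$, this defines an automorphism
congruent to the identity.

\emph{Step 3: a product formula.} Return to general $u$, assume $\kappa\ne0$,
and take $y\in C^\circ$ and $\gamma=1$. By \eqref{eq:clusters} there are
finitely many limit points. Consider a point $q^*$ all of whose clusters
satisfy $w(J_j)\perp d$ and \eqref{eq:clusters}. We claim that the local count
at $q^*$ is
\begin{equation}\label{eq:local_product}
\mu_0(u,J_0)\prod_{j=1}^r\lambda\bigl(J_j,\eta(y)c_j^\kappa\bigr).
\end{equation}
Under \eqref{eq:splitting}, our section has components
$\gamma_j=s^{u-u_j}\prod_{b\notin J_j}(s-q_b)^{w_b}$. We deform it by
replacing $q_b$ in this formula with $q_b^*+\epsilon(q_b-q_b^*)$, for
$0\le\epsilon\le1$.

Let $q$ be a limit point of a deformed section, close to $q^*$. Each cluster
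of $q$ still has total weight orthogonal to $d$, by Lemma~\ref{lem:walls}. The
substitution sends the points of one cluster of $q$ to one point, and it keeps
at $0$ the points with $q_b=0$. So the computation of Step~1 is unchanged, and
the clusters of $q$ satisfy \eqref{eq:clusters}. This forces $q=q^*$. Hence
the local count is independent of $\epsilon$.

For $\epsilon=0$ the section is a product of sections of the $S_{J_j}$, with
$\gamma_0^d=1$ and $\gamma_j^d=s^\kappa$ for $j\ge1$. Now
\eqref{eq:local_product} follows from \eqref{eq:product} and Steps~1 and~2.

\emph{Step 4: conclusion.} Let $\kappa>0$, and take $y\in C^\circ$ with
$|\eta(y)|>\max_{\zeta\in\Xi}|\zeta|$. All the limit points lie in the open
unit polydisc, and they remain there as $\eta\to\infty$. So the sum of their
local counts is $\mu_-(u,J)$. By Steps~1 and~3,
\[
\mu_-(u,J)=\sum\mu_+(u,J_0)\prod_c\lambda\bigl(J_c,\eta(y)c^\kappa\bigr).
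\]
Here $c$ runs over the $\kappa|\Xi|$ solutions of $\eta(y)c^\kappa\in\Xi$, and
the sum is over all decompositions $J=J_0\sqcup\bigsqcup_cJ_c$, with empty
parts allowed.

Let $\theta_\pm^{(\kappa)}$ be the part of $\theta_{u,\fc_\pm}$ whose
exponents pair with $d$ to $\kappa$. The last formula says that
$\theta_-^{(\kappa)}=\theta_+^{(\kappa)}F^\kappa$. For $\kappa<0$, the same
argument with $|\eta(y)|$ small gives
$\theta_+^{(\kappa)}=\theta_-^{(\kappa)}F^{-\kappa}$. For $\kappa=0$ the two
parts are equal by Step~1. Thus $\phi(\theta_{u,\fc_+})=\theta_{u,\fc_-}$.
\end{proof}

The next lemma is the reason for keeping only the good branches.

\begin{lemma}\label{lem:convexity}
Let $n$ be a vertex of $\Delta$, and let $\fc$ be a chamber in its normal
cone. If $\mu_\fc(u,J)\ne0$, then $\pair{u+w(J)}n\ge\psi(u)$.
\end{lemma}

\begin{proof}
We may assume $J\ne\emptyset$. There is a sequence of points of $V^+$ over
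$T^\vee$ whose images in $Y\times S_J$ converge to $(y_\fc,0,1)$. A
subsequence converges in $V_{u,J}$ to a point $v$ over $o$. This point is not
in $V^-$, so it is good.

Let $V'\subseteq Y\times V_{u,J}$ be the closure of the graph of the rational
map $V_{u,J}\dashrightarrow Y$, and let $(\cO,\fm)$ be its completed local
ring at $(y_\fc,v)$. By (R1) the tautological $\cO$-point is regular. The
element $z^n$ is a non-zero-divisor in $\cO$. For the other exponents $n'$ of
$f$ we have $n'-n\in\fc^\vee\setminus\{0\}$, so the $z^{n'-n}$ lie in $\fm$
and tend to $0$. Choose $\tilde\gamma\equiv1$ modulo $\fm$, divide the polar
part of \eqref{eq:fZ} by $z^n$, and reduce modulo $\fm$. We find that
$a_ns^{\pair{u+w(J)}n-\psi(u)}$ has no pole at $s=0$.
\end{proof}

\subsection{End of the proof}

Choose $x\in\interior(\sigma^\vee)$ lying on no rational hyperplane. For each
$\ell$, let $\fc_0$ be the chamber containing $x$. The numbers
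$\mu_{\fc_0}(u,J)$ can be computed at $z=\exp(-rx)$ for real $r\gg0$, so they
do not depend on $\ell$ or on $\cE$. The $\theta_{u,\fc_0}$ are therefore the
truncations of series $\theta_u$ of the required shape.

\begin{proof}[Proof of Theorem~\ref{thm:affine}(A)]
Fix $\ell$. For each ray $\rho$ choose a chamber $\fc_\rho$ in the normal cone
of $n_\rho$, and join it to $\fc_0$ by a chain of chambers with common facets.
Lemma~\ref{lem:crossing} gives an automorphism $\phi_\rho$ of $A_\ell[M]$,
congruent to the identity, with $\phi_\rho(\theta_u)=\theta_{u,\fc_\rho}$ for
all $u$.

Let $R$ be the set of $\varphi\in A_\ell[M]$ such that, for every $\rho$, all
the exponents $m$ of $\phi_\rho(\varphi)$ satisfy $\pair m\rho\ge0$. Define
$K\subseteq R$ in the same way, using $\pair m\rho>0$. Then $R$ is a
subalgebra and $K$ is an ideal of $R$. By Lemma~\ref{lem:convexity} we have
$\theta_u\in R$, and $\theta_u\in K$ if $u$ is interior.

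Conversely, let $\varphi\in R$. Its part of lowest order in $t$ is also the
part of lowest order of each $\phi_\rho(\varphi)$, so it is supported in
$\sigma^\vee$. Subtracting a combination of the $\theta_u$ raises the order.
By induction the $\theta_u$ span $R$, and likewise the interior ones span $K$.
They are linearly independent over $A_\ell$, because they reduce to the
$\chi^u$. So $R$ and $R/K$ are free over $A_\ell$, and they reduce to the
coordinate rings of $X$ and $\partial X$.

Finally, $\theta_u$ is homogeneous of degree $u$, with integer coefficients
and leading term $\chi^u$. Hence
\begin{equation}\label{eq:multiplication}
\theta_u\theta_{u'}=\theta_{u+u'}+\sum_{\beta\ne0}
c_{u,u'}^\beta\,t^\beta\,\theta_{u+u'+w(\beta)},\qquad c_{u,u'}^\beta\in\ZZ,
\end{equation}
where only indices in $\sigma^\vee$ occur.
\end{proof}

\begin{proof}[Proof of {\rm(B$'$)}]
Let all the colours of $J$ belong to $I$. By Lemma~\ref{lem:good}(iii), every
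branch is counted. For each $g$ consider the polynomial
\[
H_g(s)=s^{-\min_{Q_g}u}\,g(zs^u).
\]
Take $z$ general and close to $y_{\fc_0}$. Then $H_g(0)\ne0$. The roots of
$H_g$ are simple by generic smoothness, and different $H_g$ have no common
root because the $g$ are coprime.

At a point of $G_{u,J}(z)$ with $\gamma=1$, the product of the $s-q_a$ with
$h_a\sim g$ divides $H_g$, because the analogous closed condition holds on
$B_{u,J}$. So the intersection points are the injective assignments of a root
of $H_{h_a}$ to each $a\in J$, and they are all transverse. Let $n_g$ be the
vertex of $Q_g$ at which $x$ is minimal. By Rouch\'e's theorem, $H_g$ has
$\delta_g=\pair u{n_g}-\min_{Q_g}u$ roots in the unit disc. Therefore
\[
\mu_{\fc_0}(u,J)=\prod_g\delta_g(\delta_g-1)\cdots(\delta_g-b_g+1),
\qquad b_g=\#\{a\in J\mid h_a\sim g\}.
\]
The multinomial theorem now gives (B$'$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}(C)]
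We may assume that $n\in\interior(\sigma)\cap N$. The condition
$\pair{u+u'+w(\beta)}n\ge0$ leaves finitely many terms in
\eqref{eq:multiplication}. So the $\theta_u$ are a basis of an algebra over
$\ZZ[t_1,\dots,t_k]$, and the interior ones are a basis of an ideal. Induction
on $\pair un$ shows that this algebra is generated by the $\theta_u$ with $u$
in the Hilbert basis of $\sigma^\vee\cap M$.
\end{proof}

\section{Deformations of projective toric pairs}\label{sec:projective}

Let $X$ be a projective toric variety with lattice $N$, and let $D$ be an
ample torus-invariant $\QQ$-divisor on $X$. The pair $(X,D)$ corresponds to a
full dimensional strongly convex cone $\tau$ in $N_0=N\oplus\ZZ e_0$ with
$e_0\in\interior(\tau)$. Grade $\CC[\tau^\vee\cap M_0]$ by $e_0$. Then $X$ is
its Proj, and $\partial X$ is defined by the ideal of interior monomials
\cite[Lemmas~2.3 and~2.4]{Pet}.

\begin{theorem}\label{thm:projective}
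Let $(w_1,h_1),\dots,(w_k,h_k)$ be compatible mutation data for $\tau$, with
$\pair{w_i}{e_0}=0$ for all $i$. There are a flat projective scheme
$\mathcal X$ over $\CC\ps{t_1,\dots,t_k}$ and a flat closed subscheme
$\mathcal B\subseteq\mathcal X$ whose special fibre is
$\partial X\hookrightarrow X$. For $I$ as in Theorem~\ref{thm:affine}(B), the
restriction to $\{t_j=0\mid j\notin I\}$ is the Proj of the corresponding
homogeneous deformation of the affine cone.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:affine} to $\tau$. Let $R_l$ be the free module over
$\CC\ps{t_1,\dots,t_k}$ with basis the finitely many $\theta_u$ such that
$\pair u{e_0}=l$. Since $\pair{w_i}{e_0}=0$, formula \eqref{eq:multiplication}
makes $R=\bigoplus_lR_l$ a graded algebra. The interior $\theta_u$ span a
homogeneous ideal $K$. By Nakayama's lemma, applied in each degree, $R$ is
generated by the $\theta_u$ with $u$ in the Hilbert basis. Both $R$ and $R/K$
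are free over the base, so their homogeneous localisations are flat. Take
$\mathcal X=\Proj R$ and $\mathcal B=\Proj R/K$.
\end{proof}

\section{The converse for surfaces}\label{sec:surfaces}

\begin{theorem}\label{thm:surfaces}
Let $X$ be an affine toric surface, and let $(w_1;Q_1),\dots,(w_k;Q_k)$ be
Minkowski data. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] There are Laurent polynomials $h_i$ with Newton polytopes $Q_i$
such that the data $(w_i,h_i)$ are compatible.
\item[(b)] There is a formal deformation of $(X,\partial X)$ over
$\CC\ps{t_1,\dots,t_k}$ which restricts on the $t_i$-axis to the homogeneous
deformation of $(w_i;Q_i)$, for each $i$.
\item[(c)] Condition {\rm(b)} holds after forgetting the boundary.
\end{enumerate}
\end{theorem}

Let $r_0,\dots,r_{e+1}$ be the Hilbert basis of $\sigma^\vee\cap M$, in order.
Thus $r_{j-1}+r_{j+1}=a_jr_j$ for $1\le j\le e$, and $X$ is Gorenstein if and
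only if $e\le1$. Let $d_j$ generate $r_j^\perp\cap N$, and put
$g_j=1+z^{d_j}$.

Assume $e\ge2$. A \emph{zero chain} is a sequence of integers
$b=(b_1,\dots,b_e)$, with $1\le b_j\le a_j$, for which there are positive
integers $\alpha_1,\dots,\alpha_e$ such that
\[
\alpha_1=\alpha_e=1,\qquad\alpha_{j-1}+\alpha_{j+1}=b_j\alpha_j
\quad(1\le j\le e),
\]
where $\alpha_0=\alpha_{e+1}=0$. We use two known results. By Christophersen
\cite{Chr} and Stevens \cite{Ste}, the irreducible components of the reduced
miniversal base of $X$ are indexed by the zero chains. By Ilten
\cite[\S3]{Ilt}, the homogeneous deformation of $X$ given by
$(-pr_j;[0,ld_j])$, with $p,l\ge1$, maps to the component of $b$ if and only
if $pl\le a_j-b_j$.

\begin{lemma}\label{lem:surface_series}
If $b$ is a zero chain, then the mutation data $(-r_j,g_j^{a_j-b_j})$,
$1\le j\le e$, are compatible.
\end{lemma}

\begin{proof}
The fan with rays $r_0,\dots,r_{e+1}$ gives the minimal resolution of
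$X^\vee$. Let $D_0,\dots,D_{e+1}$ be its toric divisors. The curves
$D_1,\dots,D_e$ are exceptional, with $D_j^2=-a_j$, and the formal completion
along their union has ring of global functions $\Lambda_0$.

Over the open orbit of $D_j$ the structure sheaf of this completion is
$\cO_{D_j}\ps{z^{n_j}}$, where $\pair{r_j}{n_j}=1$. Replace it by the subsheaf
$\cO_{D_j}\ps{z^{n_j}g_j^{a_j-b_j}}$, which differs from it only at the point
$g_j=0$. We obtain a smooth formal surface along the same chain of curves, and
now $D_j^2=-b_j$. Its global functions are exactly the series which are
mutable for all the given data.

On this surface consider $F=\sum_{j=1}^e\alpha_jD_j$. We have $F\cdot D_j=0$
for $1\le j\le e$. By adjunction,
\[
\chi(\cO_F)=\tfrac12\sum_j\alpha_j(2-b_j)=\tfrac12(\alpha_1+\alpha_e)=1.
\]
If $0<F'<F$, then $F'$ is not a multiple of $F$, because $\alpha_1=1$. So
Zariski's lemma gives $F'\cdot(F-F')=-(F')^2>0$. Hence there is
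$D_j\le F-F'$ with $F'\cdot D_j\ge1$. Starting from $D_1$, we thus reach $F$
by adding one such curve at a time. At each step
$\chi(\cO_{F'+D_j})=\chi(\cO_{F'})+1-F'\cdot D_j$. As $\chi$ is $1$ at both
ends, $F'\cdot D_j=1$ at each step. Therefore the kernel of
$\cO_F\to\cO_{D_1}$ is an iterated extension of sheaves $\cO_{\PP^1}(-1)$.

It follows that $\rH^1(F,\cO_F(-lF))=0$ for all $l$, and that a non-zero
section of $\cO_{D_1}(-F)\simeq\cO_{\PP^1}$ extends to $F$. By the vanishing,
it extends to every multiple of $F$, and so to a global section $f$ of
$\cO(-F)$. This line bundle has degree zero on each curve of the connected
chain, so the section vanishes nowhere. Thus $f$ is a mutable series with
divisor $F$. Its restriction to $D_0$ is non-zero and has no constant term,
and this restriction is the part of $f$ supported on the ray
$\sigma\cap r_0^\perp$. The same holds for $D_{e+1}$, so $f$ is full.
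\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Theorem~\ref{thm:affine} shows that (a) implies (b), and (b) clearly implies
(c). Assume (c).

If $w_i\in\sigma^\vee$, then mutability is an empty condition. Otherwise,
after a translation, $Q_i=[0,l_id]$ with $d$ a generator of $w_i^\perp\cap N$,
and we take $h_i=(1+z^d)^{l_i}$. If $l_i=0$ or $\pm d\in\sigma$, then $h_i$ is
a unit of $\Lambda$, and the condition is again empty. So we may assume that
$-w_i\in\interior(\sigma^\vee)$ and $l_i\ge1$ for all $i$. The segment
$\sigma\cap\{w_i=-1\}$ then has lattice length at least $l_i\ge1$.

Write $-w_i=pr_j+p'r_{j+1}$ with $p,p'\in\NN$. If $p,p'\ge1$, then this
segment lies in the corresponding slice of the cone
$\{r_j\ge0,\ r_{j+1}\ge0\}$, whose length is $\gcd(p,p')/pp'$. This forces
$p=p'=1$ and $X$ to be smooth. So for singular $X$ we have $w_i=-p_ir_{j(i)}$,
with $1\le j(i)\le e$.

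Suppose that $X$ is Gorenstein, and let $\rho$ and $\rho+ad$ be the generators
of its rays, with $d$ primitive and $a\ge1$. By what we have just seen, each
$-w_i$ is a multiple $p_i$ of the Gorenstein degree, and $p_il_i\le a$. By
\eqref{eq:weaker}, the polynomial $z^\rho(1+z^d)^a$ proves (a).

Suppose that $e\ge2$. Since $\CC\ps{t_1,\dots,t_k}$ is a domain, the
deformation in (c) maps to a single component of the reduced miniversal base,
with zero chain $b$. So do its restrictions to the axes. By Ilten's theorem,
$p_il_i\le a_{j(i)}-b_{j(i)}$ for all $i$. Now (a) follows from
Lemma~\ref{lem:surface_series} and \eqref{eq:weaker}.
\end{proof}

\end{document}
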